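\documentclass[10pt,reqno]{amsproc}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cmG}{\mathbf{G}}
\newcommand{\cmM}{\mathbf{M}}
\newcommand{\gt}{\vartriangleright}
\newcommand{\hmult}{\odot_h}
\newcommand{\vmult}{\odot_v}
\newcommand{\rrX}{\mathbb{X}}
\newcommand{\rrY}{\mathbb{Y}}
\newcommand{\rX}{\boldsymbol{X}}
\newcommand{\rY}{\boldsymbol{Y}}
\newcommand{\rx}{\boldsymbol{x}}
\newcommand{\ry}{\boldsymbol{y}}
\newcommand{\trrX}{\widetilde{\rrX}}
\newcommand{\trX}{\widetilde{\rX}}
\newcommand{\trx}{\widetilde{\rx}}
\newcommand{\andd}{\quad\text{and}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
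\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Extension Theorem for Rough Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rough surface assigns a truncated surface signature to each subrectangle of the unit square, compatibly with horizontal and vertical concatenation. Lee's surface extension theorem states that these data determine all higher levels of the signature, and that the higher levels decay factorially.

We give a short proof of this theorem, including the factorial and anisotropic bounds. The extension is the fixed point of a contraction, and it is multiplicative because subdivision operators commute. The bounds come from a change of variables which makes both concatenation laws linear. The proof needs no section of the boundary map and no nonabelian sewing lemma, and the same estimate shows that the extension is continuous.
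\end{abstract}

\maketitle

\section{Introduction}

\subsection{Paths}
The signature of a smooth path in a finite dimensional Hilbert space $V$ is the series of its iterated integrals. It takes values in a group $G_0$ of tensor series, and it turns concatenation of paths into multiplication. For a $\rho$-H\"older path these integrals need not exist. A $\rho$-rough path therefore prescribes the first $\lfloor 1/\rho\rfloor$ levels on every subinterval, subject to multiplicativity and to H\"older bounds. Lyons~\cite{Lyons} proved that the remaining levels are then determined, and that level $k$ is bounded by $C^k/\Gamma(1+k\rho)$. Because of this decay, the signature can be summed against any linear connection to give parallel transport along the rough path.

\subsection{Surfaces}
Surfaces parametrized by rectangles can be concatenated in two directions. Their signature, introduced by Kapranov~\cite{Kapranov}, takes values in a crossed module $\delta: G_1\to G_0$. It consists of the signatures $x,y,z,w\in G_0$ of the bottom, right, top and left boundary paths, together with an interior $X\in G_1$ such that
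\[
    \delta(X)=xyz^{-1}w^{-1}.
\]
Lee~\cite{Lee} realized $G_1$ inside a graded associative algebra with a norm on each level. He defined a $\rho$-rough surface by prescribing the first $\lfloor 2/\rho\rfloor$ levels of such data on every subrectangle of $[0,1]^2$. The main theorem of~\cite{Lee} is the following; we state it precisely as Theorem~\ref{thm:main}.

\begin{theorem}[Informal~\cite{Lee}]\label{thm:informal}
    For every $\rho\in(0,1]$, a $\rho$-rough surface extends uniquely to all levels in such a way that both concatenation laws and the factorial H\"older bounds continue to hold.
\end{theorem}

As for paths, it is the factorial bound which makes the surface holonomy of a rough surface well defined.

\subsection{Contributions}
We prove Theorem~\ref{thm:informal} by treating existence and the bounds separately. Each part rests on one algebraic observation.
\begin{enumerate}
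    \item \textbf{Existence.} Truncating $G_1$ at level $n+1$ and $G_0$ at level $n$ still gives a crossed module. Hence \emph{every} lift of the interiors from level $n$ to level $n+1$ obeys the interchange law, and the operators which subdivide a rectangle and recompose the pieces commute. One of them is a contraction, so its fixed point is fixed by all of them.
    \item \textbf{Bounds.} In the variable $U=(X-1)wz$, the two concatenation laws read
    \[
        U=U_1z_2+x_1U_2 \andd U=U_1y_2+w_1U_2 .
    \]
    No product of two interiors and no conjugation remains. Thus $U$ can be estimated in the same way as the signature of a path.
\end{enumerate}
The only analytic results we quote are the contraction principle and the neoclassical inequality. Two details of the statement printed in~\cite{Lee} have to be adjusted, namely the exponent in the uniqueness clause and the numerical threshold for a normalizing constant $\beta$. Remarks~\ref{rem:uniqueness} and~\ref{rem:beta} describe the adjustments, and Appendix~\ref{apx:examples} shows that the printed values cannot be kept.

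\subsection{Related Work}
The proof in~\cite{Lee} first extends the boundary paths by Lyons' theorem, and lifts the signature of each boundary loop through an algebra section of $\delta$. The section is built from the Shirshov--Witt theorem and a Hall basis, and its role is to keep the constants independent of the level~\cite[Remark 5.27]{Lee}. The resulting functional is sewn on dyadic rectangles, shown to be multiplicative by comparing partitions, and then extended to all rectangles. Independently, Chevyrev, Diehl, Ebrahimi-Fard and Tapia~\cite{CDET} derived an extension theorem from a general two-dimensional noncommutative sewing lemma. Their argument already avoids the section, but it does not control the size of the terms as the level grows. These are the two proofs known to us. The argument below obtains the factorial bounds without the section, the estimate for boundary loops, the comparison of partitions, or a general sewing lemma.

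Several of our ingredients come from earlier work. Feyel, de La Pradelle and Mokobodzki~\cite{FP,FPM} prove the one-dimensional sewing lemma by passing from midpoint cuts to rational cuts through uniqueness, and then to all cuts through continuity. Our existence proof is their argument, with the interchange law added to handle two directions. Bounding the higher levels after the construction, by a midpoint recursion, also appears in~\cite{FPM}. Repeated quartering is used by Yekutieli~\cite{Yekutieli} and in~\cite{Lee}, and Lemma~\ref{lem:halving} is the standard dyadic estimate which also underlies Z\"ust's integral~\cite{Zust}. Finally, the laws for $U$ are the rules for composing chain homotopies. For smooth connections, Arias Abad and Sch\"atz~\cite{AS} compare that form of surface holonomy with the crossed module form. We are not aware of an earlier use of it to estimate rough surfaces.

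\section{Crossed Modules and Double Groups}

The first two subsections recall the objects needed to state the theorem, with the conventions of~\cite{Lee}. The third contains the two algebraic observations.

\subsection{Double Groups}
A \emph{crossed module} is a group homomorphism $\delta:(G_1,*)\to G_0$ together with an action $\gt$ of $G_0$ on $G_1$ by automorphisms, such that
\begin{equation}\label{eq:cm}
    \delta(g\gt X)=g\,\delta(X)\,g^{-1} \andd \delta(X)\gt Y=X*Y*X^{-1}.
\end{equation}
A \emph{square} is a tuple $S=(x,y,z,w,X)\in G_0^4\times G_1$ such that $\delta(X)$ equals the \emph{boundary word} $\partial=xyz^{-1}w^{-1}$. We call $X$ its \emph{interior}. The squares form the \emph{double group} of the crossed module, with compositions
\begin{equation}\label{eq:comp}
\begin{aligned}
    S_1\hmult S_2&=\big(x_1x_2,\ y_2,\ z_1z_2,\ w_1,\ (x_1\gt X_2)*X_1\big) &&\text{if } y_1=w_2,\\
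    S_1\vmult S_2&=\big(x_1,\ y_1y_2,\ z_2,\ w_1w_2,\ X_1*(w_1\gt X_2)\big) &&\text{if } z_1=x_2.
\end{aligned}
\end{equation}
These are again squares, since cancelling the common edge shows that their boundary words are
\begin{equation}\label{eq:boundary}
    (x_1\partial_2x_1^{-1})\,\partial_1 \andd \partial_1\,(w_1\partial_2w_1^{-1}).
\end{equation}
Both compositions are associative. They satisfy the \emph{interchange law}
\[
    (S_1\hmult S_2)\vmult(S_3\hmult S_4)=(S_1\vmult S_3)\hmult(S_2\vmult S_4),
\]
which reduces to the instance $X_1*(w_1z_1\gt X_4)=(x_1y_1\gt X_4)*X_1$ of~\eqref{eq:cm}. By induction, composing a rectangular array of squares by rows or by columns gives the same result; see also~\cite[Section 6.6]{BHS}.

\subsection{The Free Crossed Module}
Let $T_0=\bigoplus_{k\geq0}V^{\otimes k}$ be the tensor algebra. On the bimodule $T_0\otimes\Lambda^2V\otimes T_0$, let $\delta$ be the bimodule map to $T_0$ with $\delta(u\wedge v)=uv-vu$. Let $T_1$ be the quotient of this bimodule by the span of all $\delta(E)F-E\delta(F)$. Then $T_1$ is a $T_0$-bimodule, and an associative algebra under
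\begin{equation}\label{eq:product}
    E*F\coloneqq\delta(E)F=E\delta(F).
\end{equation}
Both $T_0$ and $T_1$ are graded by \emph{level}, where $V$ has level $1$ and $\Lambda^2V$ has level $2$. We write $A^{(k)}$ for the level $k$ part of $A$, and use the superscript $(\leq n)$ for the quotient by all levels above $n$.\medskip

\textbf{Group-Like Elements.} Let $\fg_0\subset T_0$ be the free Lie algebra on $V$. Let $\fg_1\subset T_1$ be the span of the elements $[v_1,\dots[v_k,u\wedge v]\dots]$ with $k\geq 0$, where $[A,E]=AE-EA$. This graded subspace satisfies $[\fg_0,\fg_1]\subset\fg_1$ and $\delta(\fg_1)\subset\fg_0$. It is a Lie algebra, because $E*F-F*E=[\delta(E),F]$. After adjoining a unit to $T_1$, we obtain closed subgroups
\[
    G_0^{(\leq n)}\coloneqq\exp\big(\fg_0^{(\leq n)}\big)\subset T_0^{(\leq n)} \andd G_1^{(\leq n)}\coloneqq\exp_*\big(\fg_1^{(\leq n)}\big)\subset1+T_1^{(\leq n)}.
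\]
By~\eqref{eq:product}, they form a crossed module $\cmG^{(\leq n)}$ with $\delta(1+E)=1+\delta(E)$ and $g\gt(1+E)=1+gEg^{-1}$.\medskip

\textbf{Norms.} Fix an orthonormal basis $(v_i)$ of $V$, and declare the words in the $v_i$ and the $v_i\wedge v_j$, $i<j$, to be orthonormal. This defines norms on the levels of $T_0$, and quotient norms on the levels of $T_1$. We use only two properties of these norms:
\begin{equation}\label{eq:norms}
    \|AB\|\leq\|A\|\,\|B\| \andd \|(g^{-1})^{(k)}\|=\|g^{(k)}\|.
\end{equation}
In the first, $A$ and $B$ are homogeneous and at most one of them lies in $T_1$. In the second, $g\in G_0^{(\leq n)}$. It holds because inversion on $G_0^{(\leq n)}$ is the restriction of the linear isometry $v_{i_1}\cdots v_{i_k}\mapsto(-1)^kv_{i_k}\cdots v_{i_1}$.

\subsection{Mixed Truncation and Linearization}

\begin{lemma}\label{lem:top}
    Let $\pi:G_0^{(\leq n+1)}\to G_0^{(\leq n)}$ be the truncation.
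    \begin{enumerate}
        \item The action of $G_0^{(\leq n+1)}$ on $G_1^{(\leq n+1)}$ factors through $\pi$, and $\cmM\coloneqq\big(\pi\delta:G_1^{(\leq n+1)}\to G_0^{(\leq n)},\gt\big)$ is a crossed module.
        \item Let $X$ be the interior of either composite in~\eqref{eq:comp}, formed in $\cmM$ or in $\cmG^{(\leq n+1)}$. Then $X^{(n+1)}-X_1^{(n+1)}-X_2^{(n+1)}$ depends only on the levels at most $n$ of $S_1$ and $S_2$. The analogous statement holds for a product in $G_0^{(\leq n+1)}$, and for the expressions~\eqref{eq:boundary}.
    \end{enumerate}
\end{lemma}
\begin{proof}
    If $E$ has no constant term, then the levels at most $n+1$ of $gEg^{-1}$ involve only the levels at most $n$ of $g$. So the action factors through the surjection $\pi$, and the identities~\eqref{eq:cm} pass to $\cmM$. The second part follows from the same remark, since products respect the grading and every group element has constant term $1$.
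\end{proof}

\begin{lemma}\label{lem:linear}
    For a square $S=(x,y,z,w,X)$ of $\cmG^{(\leq n)}$, put $U(S)\coloneqq(X-1)wz\in T_1^{(\leq n)}$. Then
    \[
        U(S_1\hmult S_2)=U(S_1)z_2+x_1U(S_2) \andd U(S_1\vmult S_2)=U(S_1)y_2+w_1U(S_2).
    \]
\end{lemma}
\begin{proof}
    By~\eqref{eq:product}, $X*Y-1=(X-1)\delta(Y)+(Y-1)$. For the horizontal composite this gives
    \[
        (x_1\gt X_2)*X_1-1=x_1(X_2-1)\,y_1z_1^{-1}w_1^{-1}+(X_1-1).
    \]
    Multiply on the right by $w_1z_1z_2$ and use $y_1=w_2$. For the vertical composite it gives
    \[
        X_1*(w_1\gt X_2)-1=(X_1-1)\,w_1x_2y_2z_2^{-1}w_2^{-1}w_1^{-1}+w_1(X_2-1)w_1^{-1}.
    \]
    Multiply on the right by $w_1w_2z_2$ and use $x_2=z_1$.
\end{proof}

\section{Rough Surfaces}

Fix $\rho\in(0,1]$, and put $\sigma\coloneqq\rho/2$ and $N_\rho\coloneqq\lfloor2/\rho\rfloor$. The regularity conditions are expressed through
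\[
    \mu_q(u)\coloneqq\frac{u^{q\sigma}}{\Gamma(1+q\sigma)} \andd P_k(a,b)\coloneqq\sum_{q=1}^{2k-1}\mu_q(a)\,\mu_{2k-q}(b).
\]
The function $P_k$ is symmetric, increasing in each variable, and homogeneous of degree $k\rho$. We recall the neoclassical inequality of Lyons~\cite{Lyons}, with the constant obtained by Hara and Hino.

\begin{lemma}[\cite{HH}]\label{lem:neo}
    For every integer $q\geq1$ and all $u,v\geq0$, we have $\sum_{i=0}^q\mu_i(u)\,\mu_{q-i}(v)\leq\sigma^{-1}\mu_q(u+v)$.
\end{lemma}

Applying this to the coefficient of each $\mu_r(b)$ gives
\begin{equation}\label{eq:neoP}
    \sum_{j=1}^{k-1}\mu_{2j}(u)\,P_{k-j}(a,b)\leq\sigma^{-1}P_k(a+u,b).
\end{equation}

\subsection{H\"older Double Group Functionals}
An \emph{edge} is a horizontal or vertical segment in $[0,1]^2$, oriented to the right or upwards. A \emph{rectangle} is a product of two nondegenerate closed subintervals of $[0,1]$. We fix a constant $C_\omega>0$ and measure all lengths as $C_\omega$ times Euclidean length; this is the H\"older control $\omega$ of~\cite{Lee}. We write $|e|$ for the length of an edge, $a$ and $b$ for the width and height of a rectangle $Q$, and $|Q|\coloneqq a+b$.

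\begin{definition}
    A \emph{double group functional} $\rrX=(\rx,\rX)$ in $\cmG^{(\leq n)}$ assigns $\rx_e\in G_0^{(\leq n)}$ to each edge and $\rX_Q\in G_1^{(\leq n)}$ to each rectangle, subject to two conditions.
    \begin{enumerate}
        \item If $e$ is cut into consecutive edges $e_1,e_2$, then $\rx_e=\rx_{e_1}\rx_{e_2}$.
        \item If $x_Q,y_Q,z_Q,w_Q$ are the values of $\rx$ on the bottom, right, top and left sides of $Q$, then $\rrX_Q\coloneqq(x_Q,y_Q,z_Q,w_Q,\rX_Q)$ is a square. This is the \emph{boundary condition}.
    \end{enumerate}
    It is \emph{multiplicative} if $\rrX_Q=\rrX_{Q_1}\hmult\rrX_{Q_2}$ whenever $Q$ is cut into a left part $Q_1$ and a right part $Q_2$, and $\rrX_Q=\rrX_{Q_1}\vmult\rrX_{Q_2}$ whenever $Q$ is cut into a lower part $Q_1$ and an upper part $Q_2$.
\end{definition}

\begin{definition}
    A double group functional in $\cmG^{(\leq n)}$ is \emph{$\rho$-H\"older}, with constants $C_\omega$ and $\beta>0$, if for $1\leq k\leq n$,
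    \begin{align}
        \|\rx_e^{(k)}\|&\leq\beta^{-1}\mu_{2k}(|e|),\label{eq:R}\\
        \|\rx_e^{(k)}-\rx_{e'}^{(k)}\|&\leq\beta^{-1}\mu_{2k-1}(|e|)\,\mu_1(h),\label{eq:C}\\
        \|\rX_Q^{(k)}\|&\leq\beta^{-1}P_k(2a,2b).\label{eq:S}
    \end{align}
    In~\eqref{eq:C}, $e$ and $e'$ are opposite sides of a rectangle, at distance $h$. A \emph{$\rho$-rough surface} is a multiplicative $\rho$-H\"older double group functional in $\cmG^{(\leq N_\rho)}$.
\end{definition}

These are the path regularity, path continuity and surface regularity conditions of~\cite[Section 5.2]{Lee}, where $P_k(2a,2b)$ is denoted $W_\sigma^k$.

We also need a qualitative notion. A map $F$ on edges or on rectangles, with values in a truncated algebra, has \emph{order $\rho$} if there is a constant $C$ such that $\|F_R^{(k)}\|\leq C|R|^{k\rho}$ for all $R$ and $k$. Both components of a $\rho$-H\"older functional have order $\rho$. This property is preserved by products, inverses, $\delta$, $\gt$, exponentials and logarithms, since these are polynomial operations on finite dimensional spaces which respect the grading.

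\subsection{Surface Extension Theorem}
Define
\[
    K\coloneqq\big(1-2^{2-(N_\rho+1)\rho}\big)^{-1} \andd \beta_*\coloneqq15K/\sigma.
\]
Both depend only on $\rho$. Since $2<(N_\rho+1)\rho\leq3$, we have $2\leq K<\infty$.

\begin{theorem}\label{thm:main}
    Let $n\geq N_\rho$ and $\beta\geq\beta_*$, and let $\rrX$ be a multiplicative $\rho$-H\"older double group functional in $\cmG^{(\leq n)}$. Then $\rrX$ is the truncation of a multiplicative double group functional $\trrX$ in $\cmG^{(\leq n+1)}$ which is $\rho$-H\"older with the same constants $C_\omega$ and $\beta$. If $\rrY=(\ry,\rY)$ is any multiplicative double group functional in $\cmG^{(\leq n+1)}$ which truncates to $\rrX$ and satisfies
    \[
        \|\ry_e^{(n+1)}\|=o(|e|) \andd \|\rY_Q^{(n+1)}\|=o(|Q|^2)
    \]
    uniformly as $|e|,|Q|\to0$, then $\rrY=\trrX$.
\end{theorem}

\begin{remark}\label{rem:uniqueness}
    Uniqueness is proved in~\cite[Lemma 5.38]{Lee} among multiplicative extensions which satisfy~\eqref{eq:R} and $\|\rY_Q^{(n+1)}\|\leq C|Q|^\theta$ for some $\theta>2$. Our clause contains that statement. The condition $\theta>1$ printed in~\cite[Theorem 5.18]{Lee} is not sufficient, by Example~\ref{ex:uniqueness}.
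\end{remark}

\begin{remark}\label{rem:beta}
    As in~\cite{Lee}, $\beta$ must exceed a threshold which depends only on $\rho$. Our threshold is not the one displayed there, which stays bounded as $\rho\downarrow2/5$ and is too small by Example~\ref{ex:beta}. (The sewing step in~\cite{Lee} asks for $\beta\geq\frac32K$, and $\beta_*$ is a larger multiple of $K$.) The value of the threshold does not restrict the functionals covered. If $\rrX$ is $\rho$-H\"older with constants $C_\omega$ and $\beta<\beta_*$, then it is $\rho$-H\"older with constants $(\beta_*/\beta)^{1/\rho}C_\omega$ and $\beta_*$, because this change multiplies each level $k$ bound by $(\beta_*/\beta)^{k-1}\geq1$.
\end{remark}

Iterating the theorem, and applying Lemma~\ref{lem:neo} to~\eqref{eq:S}, gives the signature of a rough surface.

\begin{corollary}
    Let $\beta\geq\beta_*$. A $\rho$-rough surface has a unique multiplicative $\rho$-H\"older extension to all levels, and
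    \[
        \|\trX_Q^{(k)}\|\leq\frac{(2|Q|)^{k\rho}}{\sigma\beta\,\Gamma(1+k\rho)}\qquad\text{for all }k\geq1.
    \]
    In particular, $\sum_k\lambda^k\|\trX_Q^{(k)}\|<\infty$ for every $\lambda>0$.
\end{corollary}

\subsection{Proof of Surface Extension Theorem}
The proof has three parts.
\begin{enumerate}
    \item \textbf{Halving.} A function which is small on small rectangles is controlled by its failure to be additive. This gives uniqueness, and is used again in the other two parts.
    \item \textbf{Existence.} A fixed point argument gives a multiplicative extension of order $\rho$, with no control of constants.
    \item \textbf{Regularity.} A multiplicative functional of order $\rho$ which satisfies~\eqref{eq:R}--\eqref{eq:S} up to level $N_\rho$ satisfies them at every level.
\end{enumerate}

\subsubsection{Halving}
Let $Q$ be an edge ($d=1$) or a rectangle ($d=2$). Let $\cD_m(Q)$ be the set of $2^{dm}$ pieces obtained by cutting each side of $Q$ into $2^m$ equal parts.

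\begin{lemma}\label{lem:halving}
    Let $f$ be a map from $\bigcup_m\cD_m(Q)$ to a normed space, with $\|f(R)\|=o(|R|^d)$ uniformly as $|R|\to0$. Suppose that for some $D\geq0$ and $\theta>d$,
    \[
        \Big\|f(R)-\sum_{R'\in\cD_1(R)}f(R')\Big\|\leq2^{-m\theta}D\qquad\text{for all }m\geq0\text{ and }R\in\cD_m(Q).
    \]
    Then $\|f(Q)\|\leq D/(1-2^{d-\theta})$. In particular, $f(Q)=0$ if $f$ is additive.
\end{lemma}
\begin{proof}
    The sums $\Sigma_m=\sum_{R\in\cD_m(Q)}f(R)$ satisfy $\Sigma_0=f(Q)$, $\Sigma_m\to0$ and $\|\Sigma_m-\Sigma_{m+1}\|\leq2^{m(d-\theta)}D$.
\end{proof}

\subsubsection{Existence}

\begin{proposition}\label{prop:existence}
    Let $n\geq N_\rho$. Every multiplicative $\rho$-H\"older double group functional $\rrX$ in $\cmG^{(\leq n)}$ is the truncation of a multiplicative double group functional of order $\rho$ in $\cmG^{(\leq n+1)}$.
\end{proposition}
\begin{proof}
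    Put $\theta\coloneqq(n+1)\rho>2$. We first note that $\rrX$ is continuous. For $\rx$ this follows from multiplicativity, \eqref{eq:R} and~\eqref{eq:C}. Moving one side of $Q$ outwards by $\varepsilon$ composes $\rrX_Q$ with the square of a thin strip. The interior of that square is $1+O(\varepsilon^\sigma)$ by~\eqref{eq:S}, and its short edges are $1+O(\varepsilon^\rho)$. So $\rX_Q$ changes by $O(\varepsilon^\sigma)$, by~\eqref{eq:comp}.\medskip

    \textbf{Step 1: Lifts.} Let $\cL$ be the set of continuous maps $F$ of order $\rho$ from rectangles to $G_1^{(\leq n+1)}$ which truncate to $\rX$. Since $G_1^{(\leq n+1)}$ is closed, $\cL$ is complete for the metric
    \[
        \operatorname{dist}(F,F')\coloneqq\sup_Q|Q|^{-\theta}\,\|(F_Q-F'_Q)^{(n+1)}\|.
    \]
    It is not empty: regard $\log_*\rX_Q\in\fg_1^{(\leq n)}$ as an element of $\fg_1^{(\leq n+1)}$ with zero top level, and exponentiate. For every $F\in\cL$, the tuple $[F]_Q\coloneqq(x_Q,y_Q,z_Q,w_Q,F_Q)$ is a square of the crossed module $\cmM$ of Lemma~\ref{lem:top}, because $\pi\delta(F_Q)=\delta(\rX_Q)$.\medskip

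    \textbf{Step 2: Subdivision operators.} For $p\geq1$, cut $Q$ into $p$ equal parts $Q_1,\dots,Q_p$ from left to right, and define $H_pF$ by
    \[
        [H_pF]_Q\coloneqq[F]_{Q_1}\hmult\cdots\hmult[F]_{Q_p}.
    \]
    The edges on the two sides agree because $\rx$ is multiplicative. The map $H_pF$ is continuous and has order $\rho$, and it truncates to $\rX$ because $\rrX$ is multiplicative. So $H_p$ maps $\cL$ to itself. Define $V_p$ in the same way with $\vmult$. Associativity and the interchange law for $\cmM$ give
    \[
        H_pH_q=H_{pq},\qquad V_pV_q=V_{pq},\qquad H_pV_q=V_qH_p,
    \]
    so all these operators commute. Let $\Phi\coloneqq H_2V_2$. For $F,F'\in\cL$, Lemma~\ref{lem:top}(2) gives
    \[
        (\Phi F)_Q-(\Phi F')_Q=\sum_{R\in\cD_1(Q)}(F_R-F'_R).
    \]
    Thus $\Phi$ is a contraction with ratio $2^{2-\theta}$, and it has a unique fixed point $\trX\in\cL$.\medskip

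    \textbf{Step 3: Multiplicativity.} Since $H_p$ commutes with $\Phi$, the lift $H_p\trX$ is also fixed by $\Phi$. Hence $H_p\trX=\trX$ for every $p$. If $Q$ is cut into a left part $Q_1$ and a right part $Q_2$ whose widths are in a rational ratio $p:q$, then
    \[
        [\trX]_Q=[H_{p+q}\trX]_Q=[H_p\trX]_{Q_1}\hmult[H_q\trX]_{Q_2}=[\trX]_{Q_1}\hmult[\trX]_{Q_2}.
    \]
    By continuity, the same holds for every ratio. The operators $V_p$ give vertical multiplicativity in the same way.\medskip

    \textbf{Step 4: Paths and the boundary condition.} Repeat Steps 1--3 for lifts of $\rx$ to $G_0^{(\leq n+1)}$. There is now a single family of operators, which multiply over $p$ equal parts of an edge, and the one with $p=2$ is a contraction with ratio $2^{1-\theta}$. We obtain a multiplicative lift $\trx$ of order $\rho$. By Lemma~\ref{lem:top}(1), it acts on $G_1^{(\leq n+1)}$ as $\rx$ does, so the identities for interiors in Step 3 hold with $\trx$ in place of $\rx$.

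    Let $\partial_Q$ be the boundary word of $\trx$ around $Q$. Under a cut, both $\partial_Q$ and $\delta(\trX_Q)$ compose by the rules~\eqref{eq:boundary}, and they agree up to level $n$. By Lemma~\ref{lem:top}(2), their difference is an additive function of $Q$. It is $O(|Q|^\theta)$, so it vanishes by Lemma~\ref{lem:halving}. Thus $(\trx,\trX)$ satisfies the boundary condition.
\end{proof}

\subsubsection{Regularity}

\begin{proposition}\label{prop:regularity}
    Let $\beta\geq\beta_*$, and let $\rrX$ be a multiplicative double group functional of order $\rho$ in $\cmG^{(\leq n)}$ which satisfies~\eqref{eq:R}--\eqref{eq:S} for $k\leq N_\rho$. Then it satisfies~\eqref{eq:R}--\eqref{eq:S} for $N_\rho<k\leq n$, even with the right hand sides multiplied by $\kappa\coloneqq\beta_*/\beta$.
\end{proposition}
\begin{proof}
    Put $\eta\coloneqq1/(\sigma\beta)$, so that $15K\eta=\kappa\leq1$ and $\eta\leq\kappa/30$. For $k>N_\rho$, we apply Lemma~\ref{lem:halving} with $(d,\theta)$ equal to $(1,k\rho)$, $(1,k\rho-\sigma)$ or $(2,k\rho)$. In each case $(1-2^{d-\theta})^{-1}\leq K$. The hypothesis $\|f(R)\|=o(|R|^d)$ will hold because $\rrX$ has order $\rho$ and $k\rho>2$.\medskip

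    \textbf{Step 1: Paths.} Let $k>N_\rho$, and assume~\eqref{eq:R} and~\eqref{eq:C} below level $k$. If $e$ has halves $e_1,e_2$, then
    \begin{equation}\label{eq:chen}
        \rx_e^{(k)}-\rx_{e_1}^{(k)}-\rx_{e_2}^{(k)}=\sum_{j=1}^{k-1}\rx_{e_1}^{(j)}\rx_{e_2}^{(k-j)}.
    \end{equation}
    By Lemma~\ref{lem:neo}, this has norm at most $\eta\beta^{-1}\mu_{2k}(|e|)$. Lemma~\ref{lem:halving} now gives~\eqref{eq:R} with the extra factor $K\eta\leq\kappa$.

    Next, subtract from~\eqref{eq:chen} the same identity for the parallel edge $e'$ at distance $h$, and use $AB-A'B'=(A-A')B+A'(B-B')$. With $u=|e|/2$, the result has norm at most
    \[
        \frac{\mu_1(h)}{\beta^2}\sum_{j=1}^{k-1}\Big(\mu_{2j-1}(u)\mu_{2k-2j}(u)+\mu_{2j}(u)\mu_{2k-2j-1}(u)\Big)\leq\frac{\eta}{\beta}\,\mu_{2k-1}(|e|)\,\mu_1(h).
    \]
    Lemma~\ref{lem:halving}, applied to $e\mapsto\rx_e^{(k)}-\rx_{e'}^{(k)}$ with $h$ fixed, gives~\eqref{eq:C} with the same extra factor. By induction, both path conditions hold at every level.\medskip

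    \textbf{Step 2: Multiplying by edges.} Let $k\leq n$, and suppose that $E\in T_1^{(\leq n)}$ and $c,u,v\geq0$ satisfy $\|E^{(j)}\|\leq cP_j(u,v)$ for all $j<k$. Let $g=\rx_e^{\pm1}$. By~\eqref{eq:norms}, \eqref{eq:R} and~\eqref{eq:neoP},
    \begin{equation}\label{eq:one_edge}
        \|(gE-E)^{(k)}\|,\ \|(Eg-E)^{(k)}\|\leq\frac c\beta\sum_{j=1}^{k-1}\mu_{2j}(|e|)\,P_{k-j}(u,v)\leq c\eta\,P_k(u+|e|,v).
    \end{equation}
    By symmetry we may add $|e|$ to $v$ instead, and we do so when $e$ is vertical.

    Now let $g=(w_Qz_Q)^{\pm1}$ for a rectangle $Q$ of width $a$ and height $b$. This is a product $g_1g_2$ of two such factors, one horizontal and one vertical. By~\eqref{eq:one_edge} at the levels below $k$, the element $Eg_1$ satisfies our hypothesis with $c(1+\eta)$ in place of $c$, and with $u+a$ in place of $u$ or $v+b$ in place of $v$. Writing $Eg-E=(Eg_1-E)+(Eg_1g_2-Eg_1)$, and using $\eta+\eta(1+\eta)\leq3\eta$, we get
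    \begin{equation}\label{eq:two_edges}
        \|(Eg-E)^{(k)}\|\leq3c\eta\,P_k(u+a,v+b).
    \end{equation}

    \textbf{Step 3: The linearized surface.} Let $U_Q\coloneqq(\rX_Q-1)w_Qz_Q$, which has order $\rho$. We claim that
    \begin{equation}\label{eq:U}
        \|U_Q^{(k)}\|\leq5\beta^{-1}P_k(a,b)\qquad\text{for all }k\leq n.
    \end{equation}
    If $k\leq N_\rho$, then $k\rho\leq2$, and~\eqref{eq:S} and~\eqref{eq:two_edges} give
    \[
        \beta\|U_Q^{(k)}\|\leq P_k(2a,2b)+3\eta P_k(3a,3b)\leq(4+27\eta)P_k(a,b)\leq5P_k(a,b).
    \]
    Now let $k>N_\rho$, and assume~\eqref{eq:U} below level $k$. If $Q$ is cut into $Q_1$ and $Q_2$, then by Lemma~\ref{lem:linear}, $U_Q-U_{Q_1}-U_{Q_2}$ equals
    \[
        (U_{Q_1}z_{Q_2}-U_{Q_1})+(x_{Q_1}U_{Q_2}-U_{Q_2})\quad\text{or}\quad(U_{Q_1}y_{Q_2}-U_{Q_1})+(w_{Q_1}U_{Q_2}-U_{Q_2}),
    \]
    according to the direction of the cut. In each bracket, the length of the edge is exactly the width or height which the part $Q_i$ lacks compared with $Q$. So by~\eqref{eq:one_edge}, level $k$ of $U_Q-U_{Q_1}-U_{Q_2}$ has norm at most $10\eta\beta^{-1}P_k(a,b)$. Quartering $Q$ takes three cuts, and therefore
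    \[
        \Big\|U_Q^{(k)}-\sum_{R\in\cD_1(Q)}U_R^{(k)}\Big\|\leq30\eta\beta^{-1}P_k(a,b).
    \]
    This holds for every rectangle, so Lemma~\ref{lem:halving} gives
    \begin{equation}\label{eq:U_better}
        \|U_Q^{(k)}\|\leq30K\eta\beta^{-1}P_k(a,b)=2\kappa\beta^{-1}P_k(a,b).
    \end{equation}
    This proves~\eqref{eq:U} at level $k$ and closes the induction.\medskip

    \textbf{Step 4: The surface.} Let $k>N_\rho$, so that $P_k(a,b)\leq\frac14P_k(2a,2b)$. Since $\rX_Q-1=U_Q(w_Qz_Q)^{-1}$, the bounds~\eqref{eq:two_edges}, \eqref{eq:U} and~\eqref{eq:U_better} give
    \[
        \beta\|\rX_Q^{(k)}\|\leq2\kappa P_k(a,b)+15\eta P_k(2a,2b)\leq\kappa P_k(2a,2b).\qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Proposition~\ref{prop:existence} provides a multiplicative extension $\trrX$ of order $\rho$. It is $\rho$-H\"older with the same constants by Proposition~\ref{prop:regularity}. If $\rrY$ is as in the theorem, then $\ry-\trx$ and $\rY-\trX$ are concentrated in level $n+1$, and they are additive by Lemma~\ref{lem:top}(2). They are $o(|e|)$ and $o(|Q|^2)$ respectively, so both vanish by Lemma~\ref{lem:halving}.
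\end{proof}

\subsection{Continuity of the Extension}
The continuity of the extension (compare~\cite[Theorem 5.40]{Lee}) requires no new estimate.

\begin{corollary}
    Let $\rrX$ and $\rrY$ be $\rho$-rough surfaces with the same constants $C_\omega$ and $\beta\geq4\beta_*$, and let $\varepsilon>0$. Suppose that the differences $\rx-\ry$ and $\rX-\rY$ satisfy~\eqref{eq:R}--\eqref{eq:S} for $k\leq N_\rho$, with $\varepsilon\beta^{-1}$ in place of $\beta^{-1}$. Then the differences of the extensions satisfy the same bounds for all $k$.
\end{corollary}
\begin{proof}
    Multiply pairs componentwise, and give pairs of elements of the same level the norm
    \[
        \|(A,A')\|\coloneqq\max\{\|A\|,\|A'\|\}+\varepsilon^{-1}\|A-A'\|.
    \]
    This norm satisfies the first property in~\eqref{eq:norms} because $AB-A'B'=(A-A')B+A'(B-B')$. It satisfies the second because inversion is given by a linear isometry. The proof of Proposition~\ref{prop:regularity} uses nothing else about the norms, so it applies to the pair of extensions, truncated at any level. This pair satisfies~\eqref{eq:R}--\eqref{eq:S} for $k\leq N_\rho$ with $\beta/2$ in place of $\beta$. At each higher level it therefore satisfies them with $(2\beta_*/\beta)(2/\beta)\leq\beta^{-1}$ in place of $\beta^{-1}$.
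\end{proof}

\section{Conclusion and Outlook}
The crossed module structure enters the proof at two points. The interchange law makes the subdivision operators commute, and the identity~\eqref{eq:product} makes concatenation linear. The rest is the analysis used for paths, with four pieces in place of two. We close with two questions.
\begin{itemize}
    \item \textbf{The Optimal Threshold.} By Example~\ref{ex:beta}, the smallest admissible $\beta$ is unbounded as $\rho\downarrow2/5$. We have not tried to optimize $\beta_*$. What is the true dependence on $\rho$?
    \item \textbf{Higher Dimensions.} Lemma~\ref{lem:halving} holds for boxes of any dimension $d$. Does the same method give an extension theorem above level $\lfloor d/\rho\rfloor$ for Kapranov's higher holonomies~\cite{Kapranov}?
\end{itemize}

\appendix
\section{Sharpness of the Hypotheses}\label{apx:examples}

These examples support Remarks~\ref{rem:uniqueness} and~\ref{rem:beta}, and are not used in the proof. Let $V=\R^3$, and define
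\[
    J_3\coloneqq[v_1,v_2\wedge v_3]+[v_2,v_3\wedge v_1]+[v_3,v_1\wedge v_2] \andd J_{k+1}\coloneqq[v_1,J_k].
\]
Each $J_k\in\fg_1$ has level $k$, and $\delta(J_k)=0$ by the Jacobi identity. Hence all $*$-products with $J_k$ vanish. To see that $J_k\neq0$, let $\mathrm{Sym}(V)$ be the symmetric algebra. The natural map from $T_0\otimes\Lambda^2V\otimes T_0$ to $\mathrm{Sym}(V)\otimes\Lambda^2V\otimes\mathrm{Sym}(V)$ factors through $T_1$. The coefficient of $v_2\wedge v_3$ in the image of $J_k$ is the nonzero polynomial $(v_1\otimes1-1\otimes v_1)^{k-2}$.

\begin{example}\label{ex:uniqueness}
    Let $n\geq N_\rho$, and let $\rrX$ be the functional in $\cmG^{(\leq n)}$ which is identically $1$. Besides the trivial extension, it has the multiplicative extension $\ry_e=1$, $\rY_Q=1+ab\,J_{n+1}$. For $0\neq\ell\in\fg_0$ of level $n+1$, it also has the multiplicative extension $\ry_e=1+|e|\ell$, $\rY_Q=1$. So neither $o(\cdot)$ in Theorem~\ref{thm:main} can be replaced by $O(\cdot)$.
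\end{example}

\begin{example}\label{ex:beta}
    Let $\frac25<\rho\leq\frac9{20}$, so that $N_\rho=4$. For $M\geq1$, consider the lacunary sums
    \[
        f(s)=\sum_{j=1}^M2^{-j\rho}\cos(2^j\pi s) \andd g(s)=\sum_{j=1}^M2^{-j(4\rho-1)}\sin(2^j\pi s).
    \]
    They are H\"older with exponents $\rho$ and $4\rho-1$, uniformly in $M$ and $\rho$. Put $\rx_e=\exp\big((f(s_2)-f(s_1))v_1\big)$ for $e=[s_1,s_2]\times\{t\}$, and $\rx_e=1$ for vertical edges. For $Q=[s_1,s_2]\times[t_1,t_2]$, put
    \[
        \rX_Q=1+(t_2-t_1)\int_{s_1}^{s_2}\Big(J_4+\big(f(s)-f(s_1)\big)J_5\Big)\,dg(s).
    \]
    By~\eqref{eq:comp}, this is a multiplicative double group functional in $\cmG^{(\leq5)}$. Since $f$ and $g$ are smooth, it has order $\rho$, so it is the only multiplicative extension of order $\rho$ of its level $4$ truncation.

    Fix $B\geq1$. We have $a^{4\rho-1}b\leq a^\sigma b^{7\sigma}+a^{7\sigma}b^\sigma$. So there is a constant $C_\omega$, depending only on $B$, for which the level $4$ truncation is $\rho$-H\"older for all $\beta\in[1,B]$. On the other hand,
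    \[
        \rX_{[0,1]^2}^{(5)}=\frac\pi2\sum_{j=1}^M2^{j(2-5\rho)}J_5,
    \]
    which is unbounded as $M\to\infty$ and $\rho\downarrow\frac25$. Thus, for $\rho$ close to $\frac25$ and $M$ large, \eqref{eq:S} fails at level $5$ for all $\beta\in[1,B]$. No threshold which stays bounded as $\rho\downarrow\frac25$ can replace $\beta_*$ in Theorem~\ref{thm:main}.
\end{example}

\end{document}
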